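\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gGU}{\mathbf{GU}}
\DeclareMathOperator{\gPGU}{\mathbf{PGU}}
\DeclareMathOperator{\gPGO}{\mathbf{PGO}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cO}{\mathcal O}

\title[Improper similitudes and non-rational groups]{Improper
  similitudes and non-rational projective unitary groups: a short
  proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint group, involution, similitude, Pfister form,
  $R$-equivalence, stable rationality}
\subjclass[2020]{Primary 11E57; Secondary 20G15}

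\begin{document}
\begin{abstract}
  Barry and Tignol proved that the generic unitary extension of a
  nonsplit algebra with orthogonal involution, of degree divisible
  by~$4$ and of nontrivial discriminant, has a projective unitary
  group that is not $R$-trivial. We give a short proof from textbook
  facts, valid in every characteristic other than~$2$. The same
  argument recovers their non-rational groups of type $^2\mathsf A_n$
  with $n\equiv1\bmod4$, and produces simpler ones.
\end{abstract}
\maketitle

\section{Introduction}

This note gives new proofs of the results of Barry and Tignol \cite{BT}
on two subjects: outer automorphisms in type $\mathsf D$, and the
failure of rationality for adjoint groups of outer type $\mathsf A$.
All fields have characteristic different from~$2$.

For the first subject, let $(A,\sigma)$ be a central simple
$k$-algebra of degree $2m$ with orthogonal involution. A
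\emph{similitude} is an element $g\in A$ whose \emph{multiplier}
$\mu(g)=\sigma(g)g$ lies in $k^\times$. It is \emph{improper} if
$\Nrd(g)=-\mu(g)^m$, and it then induces an outer automorphism of
$\gPGO^+(A,\sigma)$. The following statement contains
\cite[Prop.~1.1]{BT}.

\begin{proposition}
  \label{prop:improper}
  Assume that $A$ is not split and that the discriminant $\delta$ of
  $\sigma$ is not a square. Then $k$ has a finitely generated regular
  extension $k'$, with $\Br(k)\to\Br(k')$ injective, over which
  $(A,\sigma)$ has an improper similitude $g$ satisfying
  $(\delta,\mu(g))=[A_{k'}]\neq0$ in $\Br(k')$.
\end{proposition}

The proof in \cite{BT} analyzes the Picard group of the variety of
improper similitudes, by means of the Hochschild--Serre spectral
sequence and theorems of Rosenlicht and Sansuc. In
Section~\ref{sec:improper} we instead take the multiplier to be an
indeterminate, split finitely many Brauer classes, and write $g$ down
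as a diagonal matrix.
\medbreak

We turn to the second subject. A connected linear algebraic group $G$
over $F$ is \emph{$R$-trivial} if $G(E)/R=1$ for every field extension
$E/F$. Stably rational groups are $R$-trivial \cite[Prop.~1]{Mer96}.
Adjoint groups of type $^2\mathsf A_n$ are rational for even $n$
\cite{VK85}. Examples that are not $R$-trivial are due to Merkurjev
\cite{Mer96} and Berhuy--Monsurr\`o--Tignol \cite{BMT04} for
$n\equiv3\bmod4$, and to Barry--Tignol for $n\equiv1\bmod4$, $n\geq5$.

Let $x$ be an indeterminate, $F=k(x)$, $K=F(\sqrt x)$, and let $\iota$
be the conjugation of $K/F$. Following \cite{BT}, we call
$(B,\tau)=(A,\sigma)\otimes_k(K,\iota)$ the \emph{generic unitary
extension} of $(A,\sigma)$. The $F$-group $\gPGU(B,\tau)$ is adjoint
of type $^2\mathsf A_{2m-1}$ if $m\geq2$. The main theorem below is
\cite[Th.~1.2]{BT}, which is stated there in characteristic~$0$.

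\begin{theorem}
  \label{thm:A3}
  Assume that $\deg A$ is divisible by $4$, that $A$ is not split, and
  that the discriminant of $\sigma$ is not a square. If $(B,\tau)$ is
  the generic unitary extension of $(A,\sigma)$, then $\gPGU(B,\tau)$
  is not $R$-trivial.
\end{theorem}

The next theorem covers every $n\equiv1\bmod4$ with $n\geq5$. The
examples of Barry and Tignol follow from it; see Example~\ref{ex:BT}.

\begin{theorem}
  \label{thm:A1}
  Let $p$, $q$ be nonzero pure quaternions in a quaternion division
  algebra $Q$ over $k_0$, such that $d=p^2q^2$ is not a square in
  $k_0$. Let $\psi_0$ be a quadratic form of odd dimension $m-2$ over
  $k_0$. Over $k=k_0(t)$ or $k=k_0((t))$, let $\sigma$ be the
  involution on $A=M_m(Q_k)$ adjoint to the skew-hermitian form
  \[
  h=\qf p\perp\psi\otimes\qf q,\qquad\text{where }
  \psi=\psi_0\perp\qf t.
  \]
  If $(B,\tau)$ is the generic unitary extension of $(A,\sigma)$, then
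  $\gPGU(B,\tau)$ is not $R$-trivial.
\end{theorem}

Both theorems are proved in the same way. A determinant computation
gives a quadratic form $\varphi$ that becomes hyperbolic whenever
$\tau$ does (Section~\ref{sec:hyp}). The multiplier of an $R$-trivial
similitude is then a similarity factor of $\varphi$
(Section~\ref{sec:R}), and our diagonal similitudes violate this
condition (Section~\ref{sec:examples}). This bypasses the
hyperbolicity criterion \cite[Th.~3.1]{BT} and the computation of
$R$-equivalence classes over $k((x))$ in \cite[Sec.~4]{BT}, which we
neither use nor reprove. For $n\equiv1\bmod4$ it also makes the groups
without outer automorphisms of order~$2$ from \cite{QMT} unnecessary.

Several ingredients come from earlier work. Diagonal similitudes are
described in \cite[Sec.~3.1]{QMT}, and creating multipliers by passing
to function fields goes back to \cite{Mer96}; see also \cite{BR26}.
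Section~\ref{sec:R} combines the norm principle with the easy half of
\cite[Th.~1]{Mer96}, whose proof we include. The obstruction used for
Theorem~\ref{thm:A3} is the invariant $\theta_2$ of \cite{BMT04}
written as a Pfister form. Its relevance is noted in
\cite[Rem.~4.10]{BT}; here it is obtained without the discriminant
algebra, Galois cohomology, or the generalized Dieudonn\'e theorem on
multipliers. The form $h$ in Theorem~\ref{thm:A1} has the shape of
Merkurjev's examples of type $\mathsf D_3$ \cite[Prop.~9]{Mer96},
revisited in \cite{AB26}. The steps that appear to be new are the
proof of Proposition~\ref{prop:improper} and the obstruction in
Lemma~\ref{lem:hyp}(b).

\subsection*{Notation}
Our references for involutions and quadratic forms are \cite{KMRT98}
and \cite{Lam05}. Forms are nondegenerate. We write $(a,b)$ for a
quaternion algebra or its Brauer class, and
$\pf{a_1,\ldots,a_r}=\qf{1,-a_1}\otimes\cdots\otimes\qf{1,-a_r}$.
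Thus $(a,b)=0$ if and only if $\pf{a,b}$ is hyperbolic. The group
$G(\varphi)$ of similarity factors of a quadratic form $\varphi$
consists of the $\lambda$ such that $\pf\lambda\otimes\varphi$ is
hyperbolic.

Let $Q$ be a quaternion algebra with conjugation $y\mapsto\overline
y$, and let $g^*$ be the conjugate transpose of $g\in M_m(Q)$. For
invertible pure quaternions $q_1,\ldots,q_m$, put
$H=\diag(q_1,\ldots,q_m)$. The involution adjoint to
$h=\qf{q_1,\ldots,q_m}$ is
\[
\sigma(g)=H^{-1}g^*H.
\]
It is orthogonal, with discriminant
$\delta=(-1)^m\Nrd(H)=q_1^2\cdots q_m^2$. Its similitudes with
multiplier $\mu$, also called similitudes of $h$, are the solutions of
$g^*Hg=\mu H$. If $Q$ is a division algebra, every orthogonal
involution on $M_m(Q)$ is isomorphic to one of this kind.

Besides the basic theory of hermitian forms, we use three classical
theorems.
\begin{itemize}
\item (Amitsur \cite[Th.~5.4.1]{GS}) If $X$ is the Severi--Brauer
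  variety of a central simple $k$-algebra $C$, the kernel of
  $\Br(k)\to\Br(k(X))$ is generated by $[C]$. The extension $k(X)/k$
  is finitely generated and regular.
\item (Scharlau's norm principle \cite[Ch.~VII, \S4]{Lam05}) If $L/F$
  is a finite extension and $\varphi$ is a quadratic form over $F$,
  then $N_{L/F}(G(\varphi_L))\subset G(\varphi)$. In particular,
  $N_{L/F}(L^\times)\subset G(\varphi)$ if $\varphi_L$ is hyperbolic.
\item (Springer \cite[Ch.~VI, \S1]{Lam05}) If $\varphi_0$, $\varphi_1$
  are quadratic forms over $k$ and $\varphi_0\perp t\varphi_1$ is
  hyperbolic over $k(t)$ or $k((t))$, then $\varphi_0$ and $\varphi_1$
  are hyperbolic.
\end{itemize}

\section{Construction of improper similitudes}
\label{sec:improper}

Call an extension $k'/k$ \emph{admissible} if it is finitely generated
and regular and $\Br(k)\to\Br(k')$ is injective. A tower of admissible
extensions is admissible.

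\begin{lemma}
  \label{lem:generic}
  Let $V$ be a finite subgroup of $k^\times/k^{\times2}$ and let
  $\beta\colon V\to\Br(k)$ be a homomorphism. There are an admissible
  extension $k'/k$ and $\mu\in k'^\times$ such that
  $(a,\mu)=\beta(a)_{k'}$ for all $a\in V$.
\end{lemma}

\begin{proof}
  Let $\mu$ be an indeterminate. The classes $(a,\mu)-\beta(a)$, for
  $a\in V$, form a finite subgroup $W$ of $\Br(k(\mu))$. Split them
  one after another by function fields of Severi--Brauer varieties,
  and let $k'$ be the resulting field. It is finitely generated and
  regular over $k$. By Amitsur's theorem, the kernel of
  $\Br(k(\mu))\to\Br(k')$ is $W$.

  Suppose $\alpha\in\Br(k)$ vanishes over $k'$. Then for some $a\in V$,
  \[
  (\alpha+\beta(a))_{k(\mu)}=(a,\mu).
  \]
  The right side is split by $k(\sqrt\mu)$, which is purely
  transcendental over $k$. Hence $\alpha+\beta(a)=0$, and therefore
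  $(a,\mu)=0$ over $k(\mu)$. By Springer's theorem $a$ is a square,
  so $\alpha=-\beta(a)=0$.
\end{proof}

\begin{lemma}
  \label{lem:diag}
  Let $h=\qf{q_1,\ldots,q_m}$ be a skew-hermitian form over a
  quaternion division $k$-algebra $Q$, and assume that
  $\delta=q_1^2\cdots q_m^2$ is not a square in $k$. Over some
  admissible extension $k'$, the form $h$ has a diagonal improper
  similitude whose multiplier $\mu$ satisfies $(\delta,\mu)=[Q_{k'}]$.
\end{lemma}

\begin{proof}
  Let $V$ be generated by the square classes of the $a_i=q_i^2$. Since
  $\delta$ is nontrivial in the $\mathbb F_2$-vector space $V$, there
  is a homomorphism $\beta\colon V\to\{0,[Q]\}$ with
  $\beta(\delta)=[Q]$. Take $k'$ and $\mu$ from
  Lemma~\ref{lem:generic}; then $Q_{k'}$ is a division algebra.

  If $\beta(a_i)=0$, then $(a_i,\mu)=0$, so $\mu=\Nrd(g_i)$ for some
  $g_i\in k'(q_i)$. If $\beta(a_i)=[Q]$, then
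  $Q_{k'}\simeq(a_i,\mu)$, so by Skolem--Noether there is a pure
  quaternion $g_i$ with $g_iq_i=-q_ig_i$ and $g_i^2=\mu$; here
  $\Nrd(g_i)=-\mu$. In both cases $\overline{g_i}q_ig_i=\mu q_i$.
  Thus $g=\diag(g_1,\ldots,g_m)$ is a similitude with
  multiplier~$\mu$. The second case occurs an odd number of times
  because $\beta(\delta)=[Q]$. Hence $\Nrd(g)=-\mu^m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:improper}]
  As $2[A]=0$, Lemma~\ref{lem:generic} applies to $V=\{1,\delta\}$ and
  $\beta(\delta)=[A]$. So over an admissible extension $A$ becomes
  $M_m(Q)$ for a quaternion algebra $Q$. By admissibility, $Q$ is a
  division algebra and $\delta$ is still not a square. Now apply
  Lemma~\ref{lem:diag}.
\end{proof}

\section{Hyperbolic unitary extensions}
\label{sec:hyp}

In this section and the next, $F$ is any field and $K=F(\sqrt x)$ is
any quadratic field extension, with conjugation $\iota$. Let $Q$ be a
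quaternion $F$-algebra, possibly split. Let $\sigma$ be adjoint to
$h=\qf{q_1,\ldots,q_m}$, with discriminant $\delta$, and let
\[
(B,\tau)=(M_m(Q),\sigma)\otimes_F(K,\iota).
\]
Then $\tau(g)=H^{-1}g^*H$, where $*$ is extended to $M_m(Q_K)$ so as
to act on $K$ by $\iota$. The involution $\tau$ is hyperbolic exactly
when the skew-hermitian form on $Q_K^m$ with matrix $H$ is hyperbolic;
see \cite[\S6.B]{KMRT98}.

\begin{lemma}
  \label{lem:hyp}
  Assume that $(B,\tau)$ is hyperbolic.
  \begin{enumerate}
  \item[(a)] If $m$ is even, then $\pf{x,\delta}$ is hyperbolic.
  \item[(b)] If $h=\qf p\perp\psi\otimes\qf q$ for a quadratic form
    $\psi$ of even dimension, and $d=p^2q^2$, then
    $\pf{x,d}\otimes\psi$ is hyperbolic.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) All hyperbolic skew-hermitian forms on $Q_K^m$ are isometric, so
  $H=g^*\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)g$
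  for some $g\in B^\times$. Taking reduced norms gives
  $\delta=N_{K/F}(\Nrd g)$.

  (b) Since $m$ is odd, $Q_K$ cannot be a division algebra. Identify
  it with $M_2(K)$, and write $\dagger$ for the $\iota$-conjugate
  transpose. The unitary involution $*$ on $Q_K$ has the form
  $y^*=J^{-1}y^\dagger J$, and we may scale $J$ so that
  $J^\dagger=-J$. The matrices $Jp$ and $Jq$ are then hermitian. They
  define binary hermitian forms $f_p$, $f_q$ over $K$, and $\tau$ is
  adjoint to
  \[
  f=f_p\perp\psi\otimes f_q,
  \]
  whose matrix is $\diag(J,\ldots,J)H$. So $f$ is hyperbolic.

  Compute determinants in $F^\times/N_{K/F}(K^\times)$. We have
  $\det f=(-1)^m=-1$, and $\det(\psi\otimes f_q)=1$ because both
  factors have even dimension. Hence
  \[
  \det f_p=-1\qquad\text{and}\qquad
  \det f_q=\det f_p\cdot\Nrd(q)/\Nrd(p)=-d.
  \]
  Thus $f_p$ is hyperbolic and $f_q$ is similar to $\qf{1,-d}$. By
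  Witt cancellation, $\psi\otimes\qf{1,-d}$ is hyperbolic as a
  hermitian form over $K$. Its underlying quadratic form over $F$ is
  $\pf{x,d}\otimes\psi$, which is therefore hyperbolic.
\end{proof}

\section{An obstruction to $R$-equivalence}
\label{sec:R}

Let $(B,\tau)$ be any central simple $K$-algebra with a unitary
involution fixing $F$. A similitude $g\in\gGU(B,\tau)(F)$, with
multiplier $\mu(g)=\tau(g)g\in F^\times$, is called \emph{$R$-trivial}
if its image in $\gPGU(B,\tau)(F)=\gGU(B,\tau)(F)/K^\times$ is
$R$-equivalent to~$1$.

\begin{proposition}
  \label{prop:R}
  Let $\varphi$ be a quadratic form over $F$ that is a multiple of
  $\pf x$. Assume that $\varphi_L$ is hyperbolic for every finite
  extension $L/F$ such that $x\notin L^{\times2}$ and $(B,\tau)_L$ is
  hyperbolic. Then $\mu(g)\in G(\varphi)$ for every $R$-trivial
  similitude~$g$.
\end{proposition}

\begin{proof}
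  Since $N_{K/F}(K^\times)\subset G(\varphi)$, the multiplier induces
  a homomorphism $\gPGU(B,\tau)(F)\to F^\times/G(\varphi)$. Let
  $\cO\subset F(s)$ be the ring of functions defined at $0$ and $1$.
  We must show that this homomorphism takes the same value at
  $\gamma(0)$ and $\gamma(1)$, for every
  $\gamma\in\gPGU(B,\tau)(\cO)$.

  As $\cO\otimes_FK$ is a principal ideal domain, $\gamma$ lifts to
  some $g\in\gGU(B,\tau)(\cO)$ by Hilbert's Theorem~90. Write its
  multiplier as $\mu=c\prod P^{e_P}$, with $c\in F^\times$ and
  distinct monic irreducible polynomials $P\in F[s]$ that do not
  vanish at $0$ or $1$. It suffices to show that $P(0)$ and $P(1)$ lie
  in $G(\varphi)$ when $e_P$ is odd. Let $L=F(\theta)$ for a root
  $\theta$ of such a $P$. Then $P(0)=N_{L/F}(-\theta)$ and
  $P(1)=N_{L/F}(1-\theta)$, so by the norm principle we only need
  $\varphi_L$ to be hyperbolic. This is clear if $x\in L^{\times2}$.
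  Assuming $x\notin L^{\times2}$, we show that $(B,\tau)_L$ is
  hyperbolic.

  The multiplicity of $\theta$ as a root of $P$ is $1$ or a power of
  the characteristic, so $\mu\in L(s)$ has odd order at $s=\theta$.
  Write $\tau_L$ as the adjoint of a hermitian form $f$ over a
  division algebra, with anisotropic part $f_0$. Over $L(s)$ we have
  $\mu f\simeq f$, hence $\mu f_0\simeq f_0$ by Witt cancellation. If
  a nonzero vector $v$ has leading term $v_0(s-\theta)^r$ at $\theta$,
  then $f_0(v,v)$ has leading term $f_0(v_0,v_0)(s-\theta)^{2r}$. So
  the values of $f_0$ on nonzero vectors have even order, while those
  of $\mu f_0$ have odd order. Therefore $f_0$ has dimension~$0$.
\end{proof}

\section{Non-rational groups of type $^2\mathsf A_n$}
\label{sec:examples}

\subsection{Case $n\equiv3\bmod4$}

\begin{proof}[Proof of Theorem~\ref{thm:A3}]
  Take $k'$ and $g$ from Proposition~\ref{prop:improper}, and put
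  $\mu=\mu(g)$ and $E=k'(x)$. Then $A_{k'}\simeq M_m(Q)$, where $m$ is
  even and $Q=(\delta,\mu)$ is a division algebra. By
  Lemma~\ref{lem:hyp}(a), Proposition~\ref{prop:R} applies to
  $(B,\tau)_E$ and $\varphi=\pf{x,\delta}$. If $g\otimes1$ were
  $R$-trivial, $\pf{x,\delta,\mu}$ would be hyperbolic over $E$. By
  Springer's theorem $\pf{\delta,\mu}$ would be hyperbolic over $k'$,
  and $Q$ would be split. Hence $\gPGU(B,\tau)(E)/R\neq1$.
\end{proof}

\subsection{Case $n\equiv1\bmod4$}

We use the notation of Theorem~\ref{thm:A1}.

\begin{proposition}
  \label{prop:A1}
  Let $g$ be a similitude of $h$ whose multiplier $\mu$ lies in
  $k_0^\times$ and satisfies $(d,\mu)\neq0$ in $\Br(k_0)$. Then
  $g\otimes1$ is not $R$-trivial over $E=k_0((t))((x))$.
\end{proposition}

\begin{proof}
  Otherwise $\pf{x,d,\mu}\otimes\psi$ is hyperbolic over $E$, by
  Lemma~\ref{lem:hyp}(b) and Proposition~\ref{prop:R}. By Springer's
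  theorem, $(\pf{d,\mu}\otimes\psi_0)\perp t\pf{d,\mu}$ is then
  hyperbolic over $k_0((t))$, and so $\pf{d,\mu}$ is hyperbolic over
  $k_0$. This contradicts $(d,\mu)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
  By Lemma~\ref{lem:diag}, over an admissible extension $k'$ of $k_0$
  the form $\qf{p,q}$ has a similitude $\diag(g_1,g_2)$ whose
  multiplier $\mu$ satisfies $(d,\mu)\neq0$. Apply
  Proposition~\ref{prop:A1}, with $k'$ in place of $k_0$, to
  $g=\diag(g_1,g_2,\ldots,g_2)$.
\end{proof}

\begin{example}
  Let $Q=(2,5)$ over $\mathbb Q$, with $i^2=2$, $j^2=5$, $ij=-ji$.
  The form $\qf{i,j,tj}$ has the similitude $\diag(2+i,i,i)$, with
  multiplier~$2$. Here $d=10$, and $(10,2)=(5,2)\neq0$ because $2$ is
  not a square modulo~$5$. The resulting group of type $^2\mathsf A_5$
  therefore has a nontrivial $R$-equivalence class over its field of
  definition $\mathbb Q(t,x)$.
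\end{example}

\begin{example}
  \label{ex:BT}
  The groups of \cite[Ex.~5.5]{BT} are built from $Q=(a_1,a_2)$ over a
  rational function field $k_*(a_1,a_2)$, and pure quaternions $q_1$,
  $q_2$, $q_3$ with squares $a_1$, $a_2$ and
  \[
  a_3=a_1(1-a_1)\bigl((1-a_2)^2-a_1(1+a_2)^2\bigr).
  \]
  The form is $h=\qf{t_1q_1,t_2q_2,t_3q_3,\ldots,t_mq_3}$ over
  $k=k_*(a_1,a_2)((t_1))\cdots((t_m))$, with $m\geq3$ odd. Put
  \[
  k_0=k_*((a_1))((a_2))((t_1))\cdots((t_{m-1})).
  \]
  Over $k_0$ the algebra $Q$ remains a division algebra and $a_1a_2$
  is not a square, but $a_3/a_1$ is a square since its constant term
  is~$1$. So $q_1$ is conjugate to a scalar multiple of $q_3$, and
  $\qf{q_1}\simeq\qf{cq_3}$ for some $c\in k_0^\times$. Over
  $k_0((t_m))\supset k$, the form $h$ is thus as in
  Theorem~\ref{thm:A1}, with
  \[
  p=t_2q_2,\qquad q=q_3,\qquad \psi_0=\qf{ct_1,t_3,\ldots,t_{m-1}},
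  \qquad t=t_m.
  \]
  Hence these groups are not $R$-trivial.

  If $-1\in k_*^{\times2}$, as is assumed in \cite{BT}, then over
  $k_*(a_1,a_2)$ we have $(a_1,a_1)=(a_3,a_1)=0$ and $(a_2,a_1)=[Q]$.
  As in the proof of Lemma~\ref{lem:diag}, $h$ has a diagonal
  similitude over $k$ with multiplier $a_1$. Since $(d,a_1)=[Q]\neq0$
  over $k_0$, Proposition~\ref{prop:A1} gives a nontrivial
  $R$-equivalence class already over $k(x)$ and $k((x))$.
\end{example}

\subsection{Common slots}

Barry and Tignol derive their examples from the following result
\cite[Th.~5.3]{BT}. It is not needed above, but it too has a short
proof, obtained by treating all the indeterminates at once.

\begin{proposition}
  Let $q_1,\ldots,q_m$, with $m\geq2$, be nonzero pure quaternions in
  a quaternion division algebra $Q$ over a field $k_0$ of
  characteristic~$0$. Let $\sigma$ be adjoint to
  $\qf{t_1q_1,\ldots,t_mq_m}$ over $k=k_0((t_1))\cdots((t_m))$, and
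  let $\ell/k$ have odd degree. If some $g\in M_m(Q_\ell)$ satisfies
  $\sigma_\ell(g)=g$ and
  $g^2=\lambda\in\ell^\times\setminus\ell^{\times2}$, then there is
  $\mu\in k_0^\times$ with $Q\simeq(q_j^2,\mu)$ for all $j$.
\end{proposition}

\begin{proof}
  For $m=2$, let $\mu$ be the square of a nonzero pure quaternion that
  anticommutes with $q_1$ and $q_2$. Now let $m\geq3$. Extend the
  henselian $\mathbb Z^m$-valued valuation of $k$ to a valuation $v$
  of $\ell$, with value group $\Gamma$ and residue field $\ell_0$. The
  product $[\Gamma:\mathbb Z^m][\ell_0:k_0]=[\ell:k]$ is odd. So the
  $v(t_i)$ form a basis of $\Gamma/2\Gamma$, and $Q_{\ell_0}$ is a
  division algebra. Hence $v$ extends to $Q_\ell$, with value group
  $\Gamma$ and residue algebra $Q_{\ell_0}$. From
  $\sigma_\ell(g)g=\lambda$ and $\sigma_\ell(g)=g$ we get, for each $j$,
  \[
  \sum_i t_i\,\overline{g_{ij}}\,q_i\,g_{ij}=\lambda t_jq_j
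  \qquad\text{and}\qquad \overline{g_{jj}}\,q_j=q_j\,g_{jj}.
  \]
  The nonzero terms of the sum have distinct values modulo $2\Gamma$.
  If the term of least value has index $i$, then
  $v(\lambda)\equiv v(t_i)+v(t_j)\bmod2\Gamma$. Were $v(\lambda)$
  nonzero in $\Gamma/2\Gamma$, it would have exactly two nonzero
  coordinates, among them the $j$-th for every $j$. This is impossible
  as $m\geq3$. So $v(\lambda)\in2\Gamma$, and $i=j$ for every $j$.

  Scale $g$ so that $v(\lambda)=0$, and let $\lambda_0$, $u_j$ be the
  residues of $\lambda$, $g_{jj}$. Then
  $\overline{u_j}q_ju_j=\lambda_0q_j$ and $\overline{u_j}q_j=q_ju_j$,
  whence $u_j^2=\lambda_0$. By Hensel's lemma $\lambda_0$ is not a
  square in $\ell_0$, so $u_j$ is pure and anticommutes with $q_j$.
  Thus $Q_{\ell_0}\simeq(q_j^2,\lambda_0)$. Since $[\ell_0:k_0]$ is
  odd, corestriction gives the result with
  $\mu=N_{\ell_0/k_0}(\lambda_0)$.
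\end{proof}

\begin{thebibliography}{KMRT98}

\bibitem[AB26]{AB26}
M.~Archita, K.~J. Becher, \emph{Non-$R$-trivial proper projective
similitudes in type $A_3\equiv D_3$}, arXiv:2605.09110 (2026).

\bibitem[BT18]{BT}
D.~Barry, J.-P. Tignol, \emph{Outer automorphisms of adjoint groups of
type $\mathsf D$ and non-rational adjoint groups of outer type
$\mathsf A$}, arXiv:1807.00535 (2018).

\bibitem[BR26]{BR26}
K.~J. Becher, R.~Rasson, \emph{Constructing non-$R$-trivial proper
projective similitudes in low transcendence degree}, arXiv:2612.00405
(2026).

\bibitem[BMT04]{BMT04}
G.~Berhuy, M.~Monsurr\`o, J.-P. Tignol, \emph{Cohomological invariants
and $R$-triviality of adjoint classical groups}, Math. Z. \textbf{248}
(2004), 313--323.

\bibitem[GS06]{GS}
P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge Univ. Press, Cambridge, 2006.

\bibitem[KMRT98]{KMRT98}
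M.-A. Knus, A.~S. Merkurjev, M.~Rost, J.-P. Tignol, \emph{The book of
involutions}, Colloquium Publ. \textbf{44}, AMS, Providence, RI, 1998.

\bibitem[Lam05]{Lam05}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Graduate
Studies in Math. \textbf{67}, AMS, Providence, RI, 2005.

\bibitem[Mer96]{Mer96}
A.~S. Merkurjev, \emph{$R$-equivalence and rationality problem for
semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES
\textbf{84} (1996), 189--213.

\bibitem[QMT18]{QMT}
A.~Qu\'eguiner-Mathieu, J.-P. Tignol, \emph{Outer automorphisms of
classical algebraic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{51} (2018), 113--141.

\bibitem[VK84]{VK85}
V.~E. Voskresenski\u\i, A.~A. Klyachko, \emph{Toric Fano varieties and
systems of roots}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984),
237--263.

\end{thebibliography}
\end{document}
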